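\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frako}{\mathfrak o}
\newcommand{\bs}{\backslash}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
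\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Arbitrary families of algebraic modular forms and central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periods of algebraic modular forms on $\U(n) \times \U(n+1)$ detect central
Rankin--Selberg $L$-values. Their averages are normally taken over families
cut out by local conditions. We evaluate the average over a product of two
arbitrary families of positive density, as the level grows along primes or
along powers of a prime. The same formula holds for a large class of pairs of
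definite groups. It follows that, in the absence of bad places, the central
value cannot vanish on a product of two sets of positive density. For instance,
almost every form of $p$-power level on $\U(n)$ has nonzero central value
against some form in any prescribed mod $p$ congruence class on $\U(n+1)$.
\end{abstract}

\maketitle


\section{Introduction}


\subsection{Motivation}
Let $E/F$ be a CM extension, and let $H = \U(n) \subset G = \U(n+1)$ be the
unitary groups of the standard positive definite hermitian forms.
Let $M_G(N)$ be the space of trivial weight modular forms on $G$ of full level $N$.
This is the space of functions on a finite set $X_N$, and it decomposes according
to the automorphic representations $\pi$ of $G$. By a \emph{family} of level $N$ we mean
any set $\calB$ of these $\pi$. Its \emph{density} $d(\calB)$ is
the fraction of $\dim M_G(N)$ that it accounts for. In the same way, $M_H(N)$ is
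the space of functions on a finite set $Y_N$, which maps to $X_N$.

For $\sigma$ on $H$ and $\pi$ on $G$, put
\begin{equation} \label{eq:w}
 w(\sigma, \pi) = \frac 1{|Y_N|} \sum_{\phi, \psi}
 \Big| \sum_{y \in Y_N} \phi(y) \overline{\psi(y)} \Big|^2,
\end{equation}
where $\phi$ and $\psi$ run over orthonormal bases, for counting measure, of the
$\pi$-part of $M_G(N)$ and the $\sigma$-part of $M_H(N)$.
Suppose $\sigma$ and $\pi$ have generic base change. By the Gan--Gross--Prasad
conjecture \cite{GGP}, proved in \cite{BLZZ} and \cite{BCZ}, if $w(\sigma, \pi) \ne 0$
then the central Rankin--Selberg value $L(\frac 12, \sigma^\vee \times \pi)$ of the base
changes is nonzero. In view of the refined form of that conjecture,
\[ w(\calA, \calB) = \sum_{\sigma \in \calA} \sum_{\pi \in \calB} w(\sigma, \pi) \]
is a weighted first moment of central values over $\calA \times \calB$.

Moments of this type have been evaluated in several settings. For $\GL(2)$, Michel
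and Venkatesh \cite{MV} average over class group characters. In higher rank,
Nelson and Venkatesh \cite{NV} fix $\pi$ and average over those $\sigma$ whose
archimedean parameters lie in a growing region. Michel, Ramakrishnan and Yang
\cite{MRY} average over holomorphic forms on $\U(2,1)$, and can insert Hecke
eigenvalues at primes up to a small power of the conductor. For definite orthogonal
groups, Wen \cite{wen} varies the subgroup $H$, and obtains nonvanishing with open
conditions on the Satake parameters at finitely many fixed places.
In all of these works, the family is selected by a test function.

Many natural families are not of this kind. One may take the forms with a given mod $p$
Galois representation, or those whose rationality field has degree at least the
median, or those satisfying a condition at a prime of size $e^N$. The trace
formula gives no usable way to isolate such a set. One expects almost all central
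values to be nonzero when the local signs permit it. However, as far as we know,
it has been open whether $w(\calA, \calB)$ can be evaluated for general families, and
even whether $L(\frac 12, \sigma^\vee \times \pi)$ could vanish on all of $\calA \times \calB$
for two families of positive density. In this paper we answer both questions,
in every rank.

\subsection{Averages of periods}
For now let $N$ be prime. Write $K \subset G(\A_f)$ and $K_H \subset H(\A_f)$ for the
level one subgroups, and $P_\calB(x,y)$ for the matrix of the orthogonal projection onto
the $\calB$-part of $M_G(N)$. For $g \in G(\A_f)$ with trivial component at $N$, set
\[ \omega_\calB(g) = \int P_\calB(x, xg) \, dx, \]
the integral being over the adelic quotient with its probability measure.
This is a normalized trace of a Hecke operator on $\calB$.
Since $|\omega_\calB| \le 1$, every sequence of families has a subsequence along which
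$\omega_\calB$ converges pointwise. The limit records the
distribution in $\calB$ of the Hecke eigenvalues at each fixed finite set of primes.
Our first result is that nothing else about the families matters.

\begin{thm}[see Theorem \ref{thm:main}] \label{thm11}
Let $N \to \infty$ along primes, and let $\calA_N$ and $\calB_N$ be arbitrary families
of level $N$ on $H$ and $G$. If $\omega_{\calA_N} \to a$ and $\omega_{\calB_N} \to b$
pointwise, then
\[ \lim_{N \to \infty} w(\calA_N, \calB_N) = \sum_{g \in H(\A_f)/K_H} \overline{a(g)} \, b(g), \]
and the sum converges absolutely.
\end{thm}

For example, suppose the Hecke eigenvalues in $\calB_N$ are equidistributed for the Plancherel
measure. Then $w(\calA_N, \calB_N) = d(\calA_N) d(\calB_N) + o(1)$, uniformly
in $\calA_N$ (Corollary \ref{cor:equi}).

There is a similar formula when $N = p^m$ with $p$ fixed, in which the factor at $p$ is
a sum over a Lie algebra. Neither formula is special to unitary groups, and neither
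uses multiplicity one. We prove them for any pair $H \subset G$ of definite
groups with weak approximation such that $H$ contains no nontrivial normal subgroup
of $G$. This includes $\SO(n) \subset \SO(n+1)$ and triple products.

The proof studies the support of the matrix $P_\calB$, rather than the individual forms
in $\calB$. The entries of this matrix are essentially indexed by $G(\Z/N)$,
and $w(\calA, \calB)$ only involves the entries on $H(\Z/N)$. We know almost nothing
about $P_\calB$, except that it is bounded and commutes with the Hecke operators.
But a Hecke operator at a large prime moves $H$ almost entirely off itself, and does
the same to intersections of translates of $H$, unless they are points.
This forces the part of $P_\calB$ supported on $H$ to concentrate on rational points,
and then to be a Hecke operator on $H$.

The use of Hecke translates to rule out concentration on a subvariety goes back to
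Rudnick and Sarnak \cite{RS}. We implement it in an ultraproduct,
following Popa's mixing argument for relative commutants \cite{popa}.
We also conjugate by Hecke operators and average, as in the quantum ergodicity theorem
of Brooks, Le Masson and Lindenstrauss \cite{BLL}.

\subsection{Nonvanishing of $L$-values}
Local signs at a bad place can force all periods on $\calA \times \calB$ to vanish.
For both unitary and orthogonal groups, we show that the limit in
Theorem \ref{thm11} can only vanish because of the bad places
(Proposition \ref{prop:pos}). The statement is simplest when there are none.

Assume then that $E/F$ is unramified at all finite places and split above $2$, e.g.,
$F = \Q(\sqrt{21})$ and $E = F(\sqrt{-3})$. Let $N$ run either over the primes, or over the
powers of a fixed prime $p$ which is unramified in $F$ and whose divisors split in $E$.

\begin{thm}[see Section \ref{sec:nonvan}] \label{thm12}
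Let $n \ge 1$ and $\delta > 0$. There is a constant $c > 0$ such that the following holds for all
sufficiently large $N$. If $\calA$ and $\calB$ are families of level $N$ on $\U(n)$ and
$\U(n+1)$ of density at least $\delta$, then $w(\calA, \calB) \ge c$, and there are
$\sigma \in \calA$ and $\pi \in \calB$ with generic base change such that
$L(\frac 12, \sigma^\vee \times \pi) \ne 0$.
\end{thm}

Since the families are arbitrary, they may themselves be defined by the vanishing of
$L$-values. This leads to statements about almost all forms, and to simultaneous nonvanishing.

\begin{cor} \label{cor13}
Let $\frakm$ be a system of mod $p$ Hecke eigenvalues which occurs on $\U(n+1)$ in some $p$-power
level. For all $\sigma$ of level $p^m$ on $\U(n)$, outside a set of density $o(1)$ as
$m \to \infty$, there is a $\pi$ of level $p^m$ lifting $\frakm$ with
$L(\frac 12, \sigma^\vee \times \pi) \ne 0$. The same holds with the two groups interchanged.
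\end{cor}

\begin{cor} \label{cor14}
Fix $r \ge 2$ and $\delta > 0$. For $N$ sufficiently large, and any families $\calA_i$ of level
$N$ on $\U(i)$ of density at least $\delta$, there are $\pi_i \in \calA_i$ such that
$\prod_{i=1}^{r-1} L(\frac 12, \pi_i^\vee \times \pi_{i+1}) \ne 0$.
\end{cor}

These results fall short of the expected density one nonvanishing. In particular, we do
not prove that a positive proportion of the pairs in $\calA \times \calB$ have nonzero central
value. The method also gives no rate of convergence.

\subsection*{Notation}
We write $\A_f$ for the finite adeles of $\Q$. Algebraic groups over $F$ are regarded as
groups over $\Q$ by restriction of scalars. We denote by $G^\der$ the derived group of $G$,
and by $G^\scn$ its simply connected cover. The letter $v$ denotes a rational prime,
except in Section \ref{sec:Lvals}, where it denotes a finite place of $F$.

For operators on the functions on a finite set $X$, we put $\tau = |X|^{-1} \tr$,
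$\langle Q, Q' \rangle = \tau(Q Q'^*)$ and $\|Q\|_2 = \langle Q, Q \rangle^{1/2}$.
The operator norm is $\| Q \|$.


\section{Algebraic modular forms} \label{sec:amf}


In this section we fix the general setting and describe the limit in which we will work.

Let $G$ be a connected reductive group over $\Q$ with $G(\R)$ compact, and let $H \ne 1$ be a
connected closed subgroup. We assume that
\begin{enumerate}[(a)]
\item $G$ and $H$ satisfy weak approximation; and
\item $H$ contains no nontrivial normal algebraic subgroup of $G$.
\end{enumerate}

\begin{example} \label{ex:ggp}
Let $V = W \oplus \langle e \rangle$ be a totally definite hermitian space over a CM extension $E/F$
with $\dim V \ge 2$, or a totally definite quadratic space over a totally real field $F$ with
$\dim V \ge 3$. Take $\U(W) \subset \U(V)$ or $\SO(W) \subset \SO(V)$. These groups are
rational varieties by the Cayley transform, which gives (a). A normal subgroup of $G$ fixing
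$e$ fixes its whole orbit, and so is trivial. This gives (b).
Another example is $H = B^\times/F^\times$ embedded diagonally in $G = H \times H$, where
$B/F$ is a totally definite quaternion algebra.
\end{example}

Fix a compact open subgroup $K = \prod K_v \subset G(\A_f)$, and put $K_H = K \cap H(\A_f)$.
Away from finitely many primes, $H \subset G$ extends to a closed embedding of reductive
group schemes with $K_v = G(\Z_v)$. We call these primes good. If $N$ is a power of a good prime, let
$K(N)$ be the kernel of $K \to G_N := G(\Z/N)$, and put
\[ X_N = G(\Q) \bs G(\A_f) / K(N), \qquad M_G(N) = \{ \phi : X_N \to \C \}. \]
Define $H_N$, $Y_N$ and $M_H(N)$ in the same way. We always take $N$ large enough that $G(\Q)$ acts
freely on $G(\A_f)/K(N)$.

If $Q$ is an operator on $M_G(N)$, let $Q|_H$ be the operator on $M_H(N)$ whose matrix is
the pullback of that of $Q$ to $Y_N \times Y_N$. Expanding the square in \eqref{eq:w} gives
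\begin{equation} \label{eq:wP}
 w(\calA, \calB) = \langle P_\calB|_H, P_\calA \rangle.
\end{equation}

We treat two limits at the same time. In the \emph{prime aspect}, $N \to \infty$ along primes.
In the \emph{depth aspect}, $N \to \infty$ along powers of a fixed good prime $p$.
With $\frakg$ the Lie algebra of $G$, we use the following notation.
\begin{center}
\begin{tabular}{c|ccc}
 & $R$ & $\A$ & $\fraka_G$ \\
\hline
prime aspect & $\Q$ & $\A_f$ & $0$ \\
depth aspect & $\Z_{(p)}$ & $\A_f^p$ & $\frakg(\Q_p)/\frakg(\Z_p)$
\end{tabular}
\end{center}
Put $\tilde G = G(\A) \times \fraka_G$, and write $K$ also for the image of $K$ in $G(\A)$.
Then $\tilde H \subset \tilde G$.

In the depth aspect, when $p^{2j} | N$, the $p^j$-torsion of $\fraka_G$ is canonically
isomorphic to the kernel of $G_N \to G_{N/p^j}$. We write this isomorphism as $X \mapsto 1 + NX$.
For $g = (g', X) \in \tilde G$ and $N$ large, let $g[N] \in G(\A_f)$ have components $g'$ away from $N$,
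and a lift of $1 + NX$ at the prime dividing $N$. (In the prime aspect, the latter component is $1$.)

Let $\calH_G$ be the convolution algebra of finitely supported functions on $K \bs \tilde G / K$.
Each $f \in \calH_G$ acts on $M_G(N)$, for $N$ large, by
\[ (T(f) \phi)(x) = \sum_{g \in \tilde G/K} f(g) \phi(x g[N]). \]
For an operator $Q$ on $M_G(N)$, put
\[ \omega_Q(g) = \int_{G(\Q) \bs G(\A_f)} Q(x, x g[N]) \, dx, \qquad g \in \tilde G, \]
and abbreviate $\omega_{P_\calB}$ to $\omega_\calB$. Then $\omega_\calB(1) = d(\calB)$, and
\begin{equation} \label{eq:omega}
 \langle Q, T(f) \rangle = \sum_{g \in \tilde G/K} \omega_Q(g) \overline{f(g)}.
\end{equation}

\begin{lem} \label{lem:trace}
Let $f \in \calH_G$. Then $\tau(T(f)) = f(1)$ for all large $N$.
\end{lem}

\begin{proof}
Suppose $x g[N] \in \gamma x K(N)$ with $\gamma \in G(\Q)$ and $g$ in the support of $f$.
We may take $x$ in a fixed finite union of cosets of $K$. By weak approximation, we may also assume
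$x_p \in K_p$ in the depth aspect. Then $\gamma$ lies in a fixed finite set, and is congruent to $1$
modulo $N$, or modulo $N/p^j$ for a fixed $j$. So for large $N$ we have $\gamma = 1$, and hence $g \in K$.
\end{proof}

Fix a nonprincipal ultrafilter on our sequence of levels. Let $\calM_G$ be the tracial
ultraproduct of the algebras $\End M_G(N)$. That is, $\calM_G$ consists of the sequences of
operators of bounded norm, modulo those for which $\| \cdot \|_2$ has limit $0$.
It is a von Neumann algebra, on which $\tau$ is a faithful normal trace (see \cite{SS}).
Its completion $L^2(\calM_G)$ for $\| \cdot \|_2$ is a bimodule, with
$\| A \xi B \|_2 \le \|A\| \|\xi\|_2 \|B\|$. Approximating $\xi$ by elements of $\calM_G$ shows that
\begin{equation} \label{eq:strong}
 \sup_j \|A_j\| < \infty \ \text{ and } \ \|A_j\|_2 \to 0
 \quad \Longrightarrow \quad \|A_j \xi\|_2 \to 0 \ \text{ for all } \xi \in L^2(\calM_G).
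\end{equation}

Let $\calN_G$ be the von Neumann algebra generated by $\calH_G$ on $\ell^2(\tilde G/K)$. Its
elements are the bounded operators commuting with left translation, and we view them as
bi-$K$-invariant functions in $\ell^2(\tilde G/K)$. The map $f \mapsto f(1)$ is a faithful trace.
By Lemma \ref{lem:trace}, $T$ extends to a trace-preserving embedding
\[ T: \calN_G \to \calM_G. \]
In particular, the norm of a Hecke operator in $\calM_G$ is its norm on $\ell^2(\tilde G/K)$, so nontempered
forms play no role in the limit. By \eqref{eq:omega}, the conditional expectation of $Q = (Q_N)$ onto
$\calN_G$ is the function $\lim \omega_{Q_N}$, which is therefore square summable.


\section{Supports of Hecke-central operators} \label{sec:supp}


Call $Q \in \calM_G$ \emph{Hecke-central} if it is represented by operators commuting with the
right action of $G_N$, and if it commutes with the spherical Hecke algebra at all but finitely many primes.
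Any sequence of projections $P_{\calB_N}$ is an example. Our aim here is to determine the support of $Q|_H$.

In this section and in Section \ref{sec:inv}, we assume $K$ is \emph{small}, meaning that
$G(\Q) \cap x K x^{-1} = 1$ for all $x \in G(\A_f)$.

\subsection{Coordinates}
Put $\Gamma = G(R)$ and $\Omega = G(\A)/K$. The action of $\Gamma$ on $\Omega$ is free. Let
$x_1, \dots, x_h$ represent its orbits. For $x \in \Omega$, $N$ large and $c \in G_N$, let $x(c) \in X_N$ be
the point with components $x$ away from $N$ and $c$ at the prime dividing $N$. Then $(\gamma x)(\gamma c) = x(c)$ for
$\gamma \in \Gamma$, and each point of $X_N$ is uniquely of the form $x_i(c)$.

If $Q$ commutes with $G_N$, define $Q_{x,y} \in \C[G_N]$ by
\[ Q(x(c), y(c')) = Q_{x,y}(c c'^{-1}). \]
Let $\calL$ be the tracial ultraproduct of the group algebras $\C[G_N]$. The map $Q \mapsto (Q_{x_i, x_j})$
identifies the elements of $\calM_G$ represented by $G_N$-equivariant operators with
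$\Mat_h(\calL)$, and this respects the normalized traces.

The group $\Lambda_G = \fraka_G \rtimes \Gamma$ maps to $\calL$, by $X \mapsto 1 + NX$ and by reduction
mod $N$. Its elements are orthonormal, so $\calL$ contains the group von Neumann algebra of $\Lambda_G$, and
$\ell^2(\Lambda_G) \subset L^2(\calL)$. For $\gamma, \gamma' \in \Gamma$, and $f \in \calH_G$ supported on $G(\A)$,
the definitions give
\begin{equation} \label{eq:coords}
 Q_{\gamma x, \gamma' y} = \gamma Q_{x,y} \gamma'^{-1}, \qquad
 T(f)_{x,y} = \sum_{\gamma \in \Gamma} f(x^{-1} \gamma y) \, \gamma.
\end{equation}

Restriction of functions from $G_N$ to $H_N$ is a conditional expectation $\C[G_N] \to \C[H_N]$. So it
induces a map $E_H: \calL \to \calL$, which extends to an orthogonal projection of $L^2(\calL)$.
For $x, y \in H(\A)/K_H \subset \Omega$, we have
\begin{equation} \label{eq:resQ}
 (Q|_H)_{x,y} = E_H (Q_{x,y}).
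\end{equation}
In particular, $Q|_H$ is a well-defined element of $\calM_H$.

\subsection{An amplifier}
Choose a maximal torus of $G^\scn$, a number field $k$ which splits it, and a regular cocharacter $\mu$ of this torus.
Let $v_1 < v_2 < \cdots$ be the sufficiently large primes which split completely in $k$.
For each such $v$, choose an embedding $k \to \Q_v$, and put
\[ t_v = \mu(v) \in G(\Q_v), \qquad d_v = |K_v t_v K_v/K_v|, \qquad T_v = d_v^{-1/2} \, T(1_{K t_v K}) \in \calM_G. \]
Whenever we write $T_v$, it is understood that $v$ is one of the $v_j$. Note that $\|T_v\|_2 = 1$, and
that $T_v$ commutes with $T_v^*$.

\begin{lem} \label{lem:amp}
There is a constant $C$ such that $\|T_v\| \le C$ for all $v$. Moreover, for $\xi \in L^2(\calM_G)$,
\[ \lim_{J \to \infty} \frac 1J \sum_{j \le J} T_{v_j}^* T_{v_j} \xi = \xi. \]
\end{lem}

\begin{proof}
Choose the positive roots so that $\mu$ is dominant, and let $\rho$ be half their sum.
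The norm of $1_{K t_v K}$ on $\ell^2$ is the supremum of its Satake transform on the compact dual torus.
By Macdonald's formula \cite{mac}, this transform is $v^{\langle \rho, \mu \rangle}$ times a fixed Laurent polynomial
whose coefficients are polynomials in $v^{-1}$. Since $d_v \ge v^{2 \langle \rho, \mu \rangle}$, the first claim follows.

The element $T_v^* T_v - 1 \in \calN_G$ is supported on the cosets which are nontrivial at $v$ and trivial elsewhere.
So these elements are mutually orthogonal, and the average of $J$ of them has 2-norm $O(J^{-1/2})$.
Now apply \eqref{eq:strong}.
\end{proof}

\begin{lem} \label{lem:transv}
Let $M \subset G$ be a closed $\Q$-subgroup which does not contain $G^\der$. Fix $x, y \in \Omega$ and
$\gamma_0 \in \Gamma$. Then
\[ \# \{ \gamma \in \Gamma \cap \gamma_0 M(\Q) : x^{-1} \gamma y \in K t_v K \} \ll d_v / v. \]
\end{lem}

\begin{proof}
By Chevalley's theorem, $M$ is the stabilizer of a line $\Q e$ in a representation $V$ of $G$, which we may assume
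is generated by $e$. Since $M(\R)$ is compact, $M(\Q) e \subset \{ \pm e \}$.
The group $G^\scn$ acts nontrivially on $V$, and hence so does the regular cocharacter $\mu$. Its weights sum to
$0$, so one of them is negative. Let $\mathrm{pr}$ be the projection of $V \otimes k$ onto the sum of the negative weight
spaces. As the orbit of $e$ spans $V$, the equation $\mathrm{pr}(ge) = 0$ defines a proper subvariety of $G_k$.

Fix a lattice in $V$ containing $e$ and $\gamma_0 e$. For large $v$, its completion at $v$ is stable under $K_v$
and is the sum of its weight spaces, and $x$ and $y$ are trivial at $v$. Any $\gamma$ that we are counting lies
in $K_v t_v K_v$, say $\gamma \in K_v t_v \kappa$ with $\kappa \in K_v$. Since $\gamma e = \pm \gamma_0 e$ is integral,
so is $t_v \kappa e$. Therefore $\mathrm{pr}(\kappa e) \equiv 0 \bmod v$. The set of $\kappa$ satisfying this congruence has
measure $O(1/v)$ in $K_v$. Now $K_v$ permutes the $d_v$ cosets in $K_v \bs K_v t_v K_v$ transitively, so
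there are $O(d_v/v)$ possibilities for $K_v \gamma$.

Finally, if two of our elements $\gamma, \gamma'$ give the same coset, then $\gamma' \gamma^{-1} \in \Gamma$
fixes $x$. Hence $\gamma = \gamma'$.
\end{proof}

\subsection{Concentration on rational points}

\begin{prop} \label{prop:supp}
If $Q$ is Hecke-central, then $E_H(Q_{x,y}) \in \ell^2(\Lambda_H)$ for all $x, y \in \Omega$.
\end{prop}

\begin{proof}
We first stratify by supports. Let $\calC$ be the countable set of closed subschemes of $G_R$ which are intersections
of finitely many (at least one) translates $\gamma H \gamma'$, with $\gamma, \gamma' \in \Gamma$.
For $Z \in \calC$, multiplication by the characteristic function of $Z(\Z/N)$ defines an orthogonal projection
$E_Z$ of $L^2(\calL)$, since it is a product of translates of $E_H$. These projections commute, and
\[ E_Z E_{Z'} = E_{Z \cap Z'}, \qquad \gamma E_Z(\xi) \gamma' = E_{\gamma Z \gamma'}(\gamma \xi \gamma'). \]
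Put $E_Z^0 = E_Z - \sup \{ E_{Z'} : Z' \in \calC, \ Z' \subsetneq Z \}$. If $Z \ne Z'$, then $Z \cap Z'$ is properly
contained in one of them, so $E_Z^0 E_{Z'}^0 = 0$. By noetherian induction,
\begin{equation} \label{eq:strata}
 E_Z = \sum_{Z' \subseteq Z} E_{Z'}^0.
\end{equation}

If $Z$ has empty generic fibre, then $Z(\Z/N)$ is empty for large $N$, and $E_Z = 0$. Otherwise, write
$Z = \bigcap \gamma_i H \gamma_i'$. The generic fibre is a torsor under its left stabilizer
\[ S_Z = \bigcap \gamma_i H_\Q \gamma_i^{-1}. \]
Note $S_{\gamma Z \gamma'} = \gamma S_Z \gamma^{-1}$.

Suppose $S_Z = 1$, so that the generic fibre is a point $\gamma \in G(\Q)$. We claim the image of $E_Z$ lies in
$\ell^2(\Lambda_G)$. This is clear in the prime aspect. In the depth aspect, if $\gamma \notin \Gamma$, then
$Z(\Z_p)$ is empty, and by compactness so is $Z(\Z/N)$ for large $N$. If $\gamma \in \Gamma$, then the
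ideal of $Z$ contains $p^j$ times the ideal of $\gamma$ for some $j$. So each point of $Z(\Z/N)$ is of the
form $(1 + NX) \gamma$ with $p^j X = 0$. This proves the claim.

For a subgroup $S \ne 1$, put $E^S = \sum_{S_Z = S} E_Z^0$. The $E^S$ are mutually orthogonal. The image of $E^S$ is stable
under right multiplication by $\Gamma$, and left multiplication by $\gamma$ carries it onto the image of
$E^{\gamma S \gamma^{-1}}$. Let these projections act on matrices entry by entry, and put
\[ \xi = \sum_{S \ne 1} E^S(Q) \in \Mat_h(L^2(\calL)). \]
We will show $\xi = 0$. Granting this, \eqref{eq:coords}, \eqref{eq:strata} and the claim imply
$E_H(Q_{x,y}) \in \ell^2(\Lambda_G)$. Since $E_H$ kills the elements of $\Lambda_G$ outside $\Lambda_H$,
the proposition follows.

The projection $\sum_{S \ne 1} E^S$ commutes with multiplication by $\Gamma$ on either side, and
$T_v \in \Mat_h(\C[\Gamma])$. Thus
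\[ T_v \xi = \xi T_v \quad \text{for all large } v. \]
Given $\epsilon > 0$, choose a finite set $\calS$ of nontrivial subgroups $S_Z$ such that
$\xi_0 = \sum_{S \in \calS} E^S(Q)$ satisfies $\| \xi - \xi_0 \|_2 < \epsilon$. Let
\[ D = \{ \gamma \in \Gamma : \gamma S \gamma^{-1} \in \calS \text{ for some } S \in \calS \}. \]
This set is covered by finitely many cosets $\gamma_0 M(\Q)$, where $M$ is the normalizer of some $S \in \calS$.
By assumption (b), $M \ne G$. As $M$ contains the center of $G$, it cannot contain $G^\der$.

Let $T_v'$ be obtained from the matrix $T_v$ by deleting all terms with $\gamma \notin D$ in \eqref{eq:coords}.
By Lemma \ref{lem:transv}, $\|T_v'\|_2 \to 0$. The norms of $T_v$ and $T_v'$ may be computed on $\ell^2(\Gamma)^h$,
where both have nonnegative matrix entries. Hence $\|T_v'\| \le \|T_v\| \le C$, and
$\|T_v' \xi_0\|_2 \to 0$ by \eqref{eq:strong}.

Now $\xi_0 T_v$ lies in the image of $\sum_{S \in \calS} E^S$, and by the definition of $D$, the
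vector $(T_v - T_v') \xi_0$ is orthogonal to this image. Consequently,
\[ \langle T_v \xi_0, \xi_0 T_v \rangle = \langle T_v' \xi_0, \xi_0 T_v \rangle \to 0. \]
It follows that
\[ \limsup_{v \to \infty} \| T_v \xi \|_2^2 = \limsup_{v \to \infty} \, \langle T_v \xi, \xi T_v \rangle
 \le 2 C^2 \epsilon \|\xi\|_2. \]
Since $\epsilon$ was arbitrary, $\|T_v \xi\|_2 \to 0$. On the other hand, the averages of $\|T_v \xi\|_2^2$ tend to
$\|\xi\|_2^2$ by Lemma \ref{lem:amp}. Hence $\xi = 0$.
\end{proof}

\begin{rem}
Assumption (b) cannot be dropped. If $H$ contains a central torus of $G$, then translation by a
generic point of this torus mod $N$ is Hecke-central and is supported on $H_N$, but it is orthogonal to $\ell^2(\Lambda_H)$.
\end{rem}


\section{Averages of periods} \label{sec:avg}


\subsection{The coefficients at rational points} \label{sec:inv}
We continue to assume $K$ is small. For $Q \in \Mat_h(\calL)$, define its \emph{kernel} by
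\[ k(x, y; X) = \lim Q_N(x(1), y(1 + NX)), \qquad x, y \in \Omega, \ X \in \fraka_G. \]
It satisfies $k(\gamma x, \gamma y; \Ad(\gamma) X) = k(x,y;X)$, and $k(x, \gamma y; X)$ is the coefficient of
$(1+NX)^{-1} \gamma$ in $Q_{x,y}$. Thus the kernel describes the orthogonal projection of $Q$ to
$\Mat_h(\ell^2(\Lambda_G))$. We identify this closed subspace of $L^2(\calM_G)$ with the space of
$\Gamma$-invariant kernels for which
\[ \|k\|_2^2 = \frac 1h \sum_{i} \sum_{y, X} |k(x_i, y; X)|^2 < \infty. \]
Hecke operators supported on $G(\A)$ preserve this subspace on both sides, and act on kernels by
matrix multiplication in $x$ and $y$. If $Q$ commutes with such an operator, so does $k$.

We will use adelic mixing \cite{GMO}, which builds on \cite{COU}, in the following form.
Let $\psi$ and $\psi'$ be locally constant functions on $G^\scn(\Q) \bs G^\scn(\A_f)$. If $t \in G^\scn(\A_f)$ tends to infinity
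in each $\Q$-simple factor, then
\begin{equation} \label{eq:mixing}
 \int \psi(s t) \psi'(s) \, ds \to \int \psi \int \psi'.
\end{equation}

\begin{prop} \label{prop:inv}
Let $Q$ be Hecke-central, with kernel $k$, and put $b = \lim \omega_{Q_N}$. Then
$k(x,y;X) = b(x^{-1} y, X)$. In the depth aspect, $b$ is invariant under $\Ad(K_p)$.
\end{prop}

\begin{proof}
Fix $(g, X) \in \tilde G$, and put
\[ u(x) = k(x, xg; \Ad(x_p) X). \]
Here $x$ runs over $G(\A_f)$ in the prime aspect, where $X = 0$, and over $G(\A) \times K_p$ in the depth aspect.
In both cases $u$ defines a locally constant function on $G(\Q) \bs G(\A_f)$, whose integral is $b(g,X)$.
We must show that $u$ is constant. We may assume $g_v = 1$ for almost all $v$.

Let $s$ and $s'$ run over $K_v t_v K_v/K_v$. For large $v$, we have
\begin{equation} \label{eq:TkT}
 (T_v k T_v^*)(x, xg; \Ad(x_p) X) = \frac 1{d_v} \sum_s u(xs) + \frac 1{d_v} \sum_{s \ne s'} k(xs, xs'g; \Ad(x_p) X).
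\end{equation}
Let $k_v$ be the part of $k$ supported on those pairs $(z,z')$ for which $z^{-1} z'$ lies in $KgK$ away from $v$,
but is not in $K_v$ at $v$. The last term of \eqref{eq:TkT} is a value of the kernel $T_v k_v T_v^*$, so its size is at
most $h^{1/2} C^2 \|k_v\|_2$. This tends to $0$, because the $k_v$ have disjoint supports.

Next, $G^\scn(\Z_v)$ acts transitively on $K_v t_v K_v/K_v$, since $K_v$ is generated by its root subgroups and a torus
centralizing $t_v$. So for fixed $x$ and large $v$, the first term on the right of \eqref{eq:TkT} is the average of
$\psi(\kappa t_v)$ over $\kappa \in G^\scn(\Z_v)$, where $\psi(s) = u(sx)$. We may equally average over a fixed compact
open subgroup $U = \prod U_v$ of $G^\scn(\A_f)$ which fixes $\psi$. Apply \eqref{eq:mixing}, taking for $\psi'$ the normalized
characteristic function of $G^\scn(\Q) U$. We find that \eqref{eq:TkT} tends to $\int \psi$ as $v \to \infty$.

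But $T_v k T_v^* = T_v^* T_v k$, and the averages of these converge to $k$ by Lemma \ref{lem:amp}. Therefore
\[ u(x) = \int_{G^\scn(\Q) \bs G^\scn(\A_f)} u(sx) \, ds. \]
Both sides are left $G(\Q)$-invariant, so this holds on all of $G(\A_f)$. Thus $u$ is invariant under the image of
$G^\scn(\A_f)$, which contains all commutators. Hence $u$ is a finite linear combination of characters $\chi$ of
$G(\Q) \bs G(\A_f)$.

It remains to show that $\int \chi u = 0$ when $\chi \ne 1$. By weak approximation, $\chi_v \ne 1$ for infinitely
many primes $v$, not necessarily among the $v_j$. Fix a large such $v$, and put
\[ c(s) = \int_{G(\Q) \bs G(\A_f)} \chi(x) \, k(x, xgs; \Ad(x_p) X) \, dx, \qquad s \in G(\Q_v). \]
This is a bi-$K_v$-invariant function in $\ell^2(G(\Q_v)/K_v)$. Choose $t \in G(\Q_v)$ with $\chi(t) \ne 1$, and let
$f = 1_{K_v t K_v}$. Integrating the relation $T(f) k = k T(f)$ against $\chi$ gives
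\[ \chi(t)^{-1} f * c = c * f = f * c, \]
so $f * c = 0$. The Satake transform of $f$ is a nonzero Laurent polynomial, and so it is nonzero almost everywhere for the
spherical Plancherel measure \cite{mac}. Thus $c = 0$, and in particular $\int \chi u = c(1) = 0$.
\end{proof}

\subsection{The asymptotic formula}
We now allow $K$ to be arbitrary.

\begin{thm} \label{thm:main}
Let $N \to \infty$ in either aspect. Let $P_N$ and $Q_N$ be operators of bounded norm on $M_H(N)$ and $M_G(N)$.
Suppose $Q_N$ commutes with $G_N$, and with the spherical Hecke operators at all primes $v \nmid N$ outside
a fixed finite set. If $\omega_{P_N} \to a$ and $\omega_{Q_N} \to b$ pointwise, then
\begin{equation} \label{eq:main}
 \lim_{N \to \infty} \langle Q_N|_H, P_N \rangle = \sum_{g \in \tilde H/K_H} \overline{a(g)} \, b(g),
\end{equation}
and the sum converges absolutely.
\end{thm}

By \eqref{eq:wP}, this contains Theorem \ref{thm11}. It also allows arbitrary bounded weights on $\sigma$ and on
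$\pi$ in place of characteristic functions.

\begin{proof}
We saw in Section \ref{sec:amf} that $a$ and $b$ are square summable, which gives absolute convergence.

Shrinking $K$ at one prime (other than $p$, in the depth aspect), we get a small subgroup $K'$. Pull back the matrices of $P_N$
and $Q_N$ to the corresponding levels. This preserves the hypotheses and the functions $a$ and $b$, and multiplies both
sides of \eqref{eq:main} by $[K_H : K_H']$. So we may assume $K$ is small.

It suffices to compute the limit along an arbitrary nonprincipal ultrafilter. Let $P \in \calM_H$ and $Q \in \calM_G$ be the
resulting elements. By \eqref{eq:resQ} and Proposition \ref{prop:supp}, all entries of $Q|_H$ lie in $\ell^2(\Lambda_H)$.
So $Q|_H$ is determined by its kernel, which is $b(x^{-1} y, X)$ by Proposition \ref{prop:inv}. Hence
\[ Q|_H = T(b|_{\tilde H}) \]
in $L^2(\calM_H)$. Pairing with $P$ and using \eqref{eq:omega} gives \eqref{eq:main}.
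\end{proof}

Say a sequence of families $\calB_N$ is \emph{equidistributed} if $\omega_{\calB_N}(g) \to 0$ for all $g \in \tilde G$ outside $K$.
For such families we get the first moment against almost every individual form on the other group.

\begin{cor} \label{cor:equi}
If $\calB_N$ is equidistributed, then
\[ \sum_\sigma \big| w(\sigma, \calB_N) - d(\sigma) d(\calB_N) \big| \to 0. \]
Similarly, if $\calA_N$ is equidistributed, then $\sum_\pi | w(\calA_N, \pi) - d(\calA_N) d(\pi) | \to 0$.
\end{cor}

\begin{proof}
Let $\calA_N$ be any families. Along a subsequence on which $a$ and $b$ exist, the right side of \eqref{eq:main} is
$a(1) b(1)$. So $w(\calA_N, \calB_N) - d(\calA_N) d(\calB_N) \to 0$. Apply this to the set of $\sigma$ for which
the difference in the statement is positive, and to its complement. The second assertion is proved in the same way.
\end{proof}


\section{Central $L$-values} \label{sec:Lvals}


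Now let $H \subset G$ be one of the unitary or orthogonal pairs in Example \ref{ex:ggp}, with $\dim W = n$, and let
$K$ be a product over the finite places of $F$. Call a place $v$ \emph{standard} if $V_v$ has a self-dual lattice,
compatible with $V = W \oplus \langle e \rangle$, whose stabilizer is $K_v$, and one of the following holds:
\begin{enumerate}
\item $v$ is a place of $F \otimes \A$, and is odd and unramified in $E$, or is split in $E$
(in the orthogonal case, we just ask that it be odd); or
\item we are in the unitary case and the depth aspect, $v | p$, and $v$ splits in $E$.
\end{enumerate}
Let $\Sigma$ be the finite set of nonstandard places, and $\tilde H_\Sigma$ the product of the factors of $\tilde H$ at
these places.

\subsection{Positivity of the main term}
Recall that a coupling of two probability measures is a measure on the product which has them as its marginals.

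\begin{lem} \label{lem:coupling}
For $i \ge 1$, let $\lambda_i$ be a coupling of $\nu_i$ and $\nu_i'$, and suppose $\nu_i \times \nu_i'$ is absolutely continuous with
respect to $\lambda_i$. If $A$ and $B$ have positive measure for $\prod \nu_i$ and $\prod \nu_i'$, then $A \times B$ has
positive measure for $\prod \lambda_i$.
\end{lem}

\begin{proof}
Let $A_r$ be the set of values of the first $r$ coordinates over which the slice of $A$ has measure at least $\frac 23$.
Define $B_r$ similarly. By martingale convergence, both have positive measure for large $r$. Hence
$A_r \times B_r$ has positive measure for $\prod_{i \le r} \lambda_i$. Since $\prod_{i > r} \lambda_i$ is a coupling, it gives
measure at least $\frac 13$ to the slice of $A \times B$ over any point of $A_r \times B_r$.
\end{proof}

\begin{prop} \label{prop:pos}
Suppose $\omega_{\calA_N} \to a$ and $\omega_{\calB_N} \to b$. Then $\lim w(\calA_N, \calB_N) > 0$ if and only if
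\begin{equation} \label{eq:Sigma}
 \sum_{g \in \tilde H_\Sigma / K_{H,\Sigma}} \overline{a(g)} \, b(g) > 0.
\end{equation}
\end{prop}

\begin{proof}
The projections $P_{\calB_N}$ commute with all Hecke operators. So their conditional expectation $b$ lies in the center
of $\calN_G$, and $0 \le b \le 1$. Now $\calN_G$ is the tensor product of its local factors. Thus $b$ may be regarded as a nonnegative
function on a product $\prod_v (\Theta_{G,v}, \nu_{G,v})$ of standard probability spaces, namely the spectra of the local centers.
The same applies to $a$.

Restriction of functions from $\tilde G$ to $\tilde H$ is compression from $\ell^2(\tilde G/K)$ to $\ell^2(\tilde H/K_H)$.
So it is a positive, unital, trace-preserving map $\calN_G \to \calN_H$, and it is the tensor product of such maps at each place.
The local pairings of central elements are therefore given by couplings $\lambda_v$ of $\nu_{H,v}$ and $\nu_{G,v}$, and
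Theorem \ref{thm:main} says that
\[ \lim w(\calA_N, \calB_N) = \int a(\theta) b(\theta') \, d\lambda(\theta, \theta'), \qquad \lambda = \prod_v \lambda_v. \]
We examine $\lambda_v$ at the standard places.

Suppose $v$ is of type (1). Then $\nu_{H,v}$ and $\nu_{G,v}$ are the spherical Plancherel measures. By Plancherel inversion,
the density of $\lambda_v$ with respect to their product is the integral over $H(F_v)$ of a product of two tempered spherical functions.
By \cite{II} and \cite{harris}, this integral converges absolutely and uniformly, and is a positive constant times
\[ \frac{L(\frac 12, \sigma_v^\vee \times \pi_v)}{L(1, \sigma_v, \Ad) L(1, \pi_v, \Ad)}. \]
This is never zero. So $\nu_{H,v} \times \nu_{G,v}$ is absolutely continuous with respect to $\lambda_v$.

Suppose $v$ is of type (2), and let $\frako$ be the ring of integers of $F_v$. The factor of $\fraka_G$ at $v$ is
$\Mat_{n+1}(F_v/\frako)$. By Fourier transform, $\Theta_{G,v} = \Mat_{n+1}(\frako)$ with Haar measure, and $\lambda_v$ is the distribution of
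$(\xi_H, \xi)$, where $\xi$ is uniform and $\xi_H$ is its upper left $n \times n$ block.

We claim that $b$ depends on $\xi$ only through its characteristic polynomial. For $\Phi \in C_c^\infty(\Mat_{n+1}(F_v))$ and $N$ large,
define $\Phi_N$ on $\GL_{n+1}(F_v)$ by $\Phi_N(1 + NX) = \Phi(X)$. Let it act by convolution, with the principal congruence subgroup of level $N$
having volume $1$. Let $f$ be a Hecke operator away from $v$. The $\calB_N$-part of the space of smooth automorphic
forms is stable under $\GL_{n+1}(F_v)$. So the trace of $T(f) \Phi_N$ on it is unchanged if we conjugate $\Phi$ by
$t \in \GL_{n+1}(F_v)$. If $\hat \Phi$ is supported in $\Mat_{n+1}(\frako)$, then $\Phi_N$ is the projection to level $N$ at $v$ followed by
$T(\Phi)$. In that case the trace, divided by $|X_N|$, tends to $\int \hat \Phi(\xi) \, \tau(b(\xi) f) \, d\xi$.
Hence $b(t \xi t^{-1}) = b(\xi)$ for almost all $\xi$ such that both matrices are integral.
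We may take $b$ exactly invariant under $K_v$, and $K_v \bs \GL_{n+1}(F_v)$ is countable.
Since almost every $\xi$ is conjugate to its companion matrix, the claim follows. The same holds for $a$.

Thus we may replace $\Theta_{H,v}$ and $\Theta_{G,v}$ by the spaces $\frako^n$ and $\frako^{n+1}$ of monic polynomials. Then $\lambda_v$ is the
pushforward of Haar measure under the map $\Mat_{n+1}(\frako) \to \frako^{2n+1}$ given by the two characteristic polynomials.
This map has a polynomial section. Indeed,
\[ \det \left( z - \begin{pmatrix} \xi_H & c \\ r & d \end{pmatrix} \right)
 = (z - d) \det(z - \xi_H) - r \, \mathrm{adj}(z - \xi_H) \, c. \]
If $\xi_H$ is a companion matrix and $c$ is its standard cyclic vector, then the last term identifies the rows $r$ with the
polynomials of degree less than $n$, by a linear map of determinant $\pm 1$. So our map is a submersion at some point of every fibre,
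and hence also almost everywhere. It follows that $\lambda_v$ is equivalent to Haar measure on $\frako^{2n+1}$, and so to the product of its marginals.

Finally, let $a_\Sigma$ and $b_\Sigma$ be obtained from $a$ and $b$ by integrating over the standard places. The sum in \eqref{eq:Sigma}
is the integral of $a_\Sigma b_\Sigma$ against $\prod_{v \in \Sigma} \lambda_v$. Fix the coordinates in $\Sigma$. By Lemma \ref{lem:coupling},
the integral of $ab$ against $\prod_{v \notin \Sigma} \lambda_v$ is positive exactly when $a_\Sigma b_\Sigma > 0$.
The result follows from Fubini's theorem.
\end{proof}

\subsection{Nonvanishing} \label{sec:nonvan}
We return to the setting of Theorem \ref{thm12}, with $K$ the stabilizer of $\frako_E^{n+1}$. Here $\Sigma$ is empty.

We recall two facts. First, an automorphic representation of one of our unitary groups has a base change to a general linear group
over $E$. This is an isobaric sum of discrete representations, and has the expected Satake parameters at split places
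\cite{labesse}, \cite{KMSW}. We call it generic if all the summands are cuspidal.
Second, if $\sigma$ and $\pi$ have generic base change, and the period $\int_{H(\Q) \bs H(\A_f)} \phi \bar \psi$ is nonzero for some
$\phi$ in $\pi$ and $\psi$ in $\sigma$, then $L(\frac 12, \sigma^\vee \times \pi) \ne 0$ \cite{BLZZ}, \cite{BCZ}.

\begin{proof}[Proof of Theorem \ref{thm12}]
If there is no such $c$, then there is a sequence of families of density at least $\delta$ with $w(\calA_N, \calB_N) \to 0$.
Pass to a subsequence along which $a$ and $b$ exist. The sum in \eqref{eq:Sigma} is $a(1) b(1) \ge \delta^2$, contradicting
Proposition \ref{prop:pos}.

Next fix a split place $v$ prime to the levels. If the base change of $\pi$ is not generic, then its Satake parameter at $v$ has two
entries whose ratio is the norm of $v$. This is a closed condition on the unitary spherical dual, and no tempered parameter satisfies it.
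By Lemma \ref{lem:trace}, the Satake parameters in $M_G(N)$ become equidistributed for the Plancherel measure. So such $\pi$ have density $o(1)$,
and likewise for $H$. Remove them from $\calA$ and $\calB$, and apply the first part with $\delta/2$. We get a pair with generic base change
and $w(\sigma, \pi) > 0$, and hence with nonzero central value.
\end{proof}

Call $\sigma$ and $\pi$ \emph{partners} if they have generic base change and $L(\frac 12, \sigma^\vee \times \pi) \ne 0$.
Applying the theorem to the set of forms with no partner in a given family, we obtain the following.

\begin{cor} \label{cor:partner}
Let $\calB_N$ be families on either of the two groups, with density bounded away from $0$. Then the forms on the other group
with no partner in $\calB_N$ have density $o(1)$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor13}]
Fix an isomorphism $\C \simeq \bar \Q_p$, and let $\calB_{p^m}$ be the family of level $p^m$ whose Hecke eigenvalues away from $p$
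reduce to $\frakm$. By Corollary \ref{cor:partner}, it suffices to show that its density is eventually constant and positive.

Take $m_0$ large, so that $\frakm$ occurs in level $p^{m_0}$. For $m \ge m_0$, the $p$-group $U = K(p^{m_0})/K(p^m)$ acts freely on $X_{p^m}$, with
quotient $X_{p^{m_0}}$. Let $\mathcal O$ be the ring of integers of a large finite extension of $\Q_p$. The $\mathcal O$-valued functions on $X_{p^m}$ form a
free module over the local ring $\mathcal O[U]$. Its localization at $\frakm$ is a direct summand, and so is also free.
The $\mathcal O$-rank of this localization is therefore $|U|$ times the rank of its $U$-invariants. That is,
$d(\calB_{p^m}) = d(\calB_{p^{m_0}}) > 0$. The same argument applies to $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor14}]
Put $\calA_1' = \calA_1$, and let $\calA_{i+1}'$ be the set of forms in $\calA_{i+1}$ with a partner in $\calA_i'$. By induction and
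Corollary \ref{cor:partner}, each $\calA_i'$ has density at least $\delta - o(1)$. Choose any $\pi_r \in \calA_r'$, and then choose partners
$\pi_i \in \calA_i'$ for $i = r-1, \dots, 1$ in turn.
\end{proof}


\end{document}
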